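# An elementary proof of the Bessonov–Romanov recovery theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessonov and Romanov showed how to recover a canonical system from a spectral measure whose $L^2$ space is a renormed Paley–Wiener space. Their proof rests on de Branges' inverse theorem and ordering theorem. We give a short direct proof that uses no de Branges theory: one telescoping sum shows that an explicit function solves the system, and a residue identifies the spectral measure. We also prove their companion theorem on transformation operators.

## 1. The theorems

Let $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, let $e_1,e_2$ be the standard basis of $\mathbb C^2$, and write $X=(X^+,X^-)^T$. A *Hamiltonian* is an integrable function $H$ on $[0,\ell]$ whose values are real nonnegative $2\times2$ matrices. Let $\Theta(r,z)$ and $\Phi(r,z)$ be the solutions of
$$JX'=zHX$$
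with initial values $e_1$ and $e_2$ at $r=0$. Since $\operatorname{tr}JH=0$,
$$\Theta^+\Phi^--\Theta^-\Phi^+=1. \tag{1}$$
The *principal spectral measure* of $H$ is the measure $\mu$ in the Herglotz representation of the Weyl function:
$$m(z)=\frac{\Phi^-(\ell,z)}{\Theta^-(\ell,z)}=\frac1\pi\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\mu(t)+bz+c. \tag{2}$$
The function $m$ is meromorphic and real on $\mathbb R$. So this measure sits on the real poles of $m$, with mass $-\pi$ times the residue. If the real zeros of $\Theta^-(\ell,\cdot)$ are simple, then by (1) the measure equals
$$\sum_{t\in\mathbb R:\ \Theta^-(\ell,t)=0}\frac{-\pi}{\Theta^+(\ell,t)\,\partial_z\Theta^-(\ell,t)}\;\delta_t. \tag{3}$$

Let $PW_s$ be the space of entire functions $\int_{-s}^s\varphi(x)e^{ixz}dx$ with $\varphi\in L^2(-s,s)$. Fix $a>0$ and consider measures $\mu\ge 0$ on $\mathbb R$ such that

- **(i)** $\mu(\{0\})>0$ and $\int(1+t^2)^{-1}d\mu(t)<\infty$;
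- **(ii)** the norms of $L^2(\mu)$ and $L^2(\mathbb R)$ are equivalent on $PW_a$;
- **(iii)** $PW_a$ is dense in $L^2(\mu)$.

The algorithm of [BR] is as follows. For $0\le s\le a$, define a positive invertible operator $T_s$ on $PW_s$ by $(T_sf,g)_{L^2(\mathbb R)}=\int f\bar g\,d\mu$. Put
$$\sigma_{s,t}(x)=\frac{\sin s(x-t)}{\pi(x-t)},\qquad w_t=\frac{\mu(\{t\})}{\pi}.$$
Given a real number $\gamma$, set
$$
\begin{aligned}
G_{1,s}&=\pi T_s^{-1}\sigma_{s,0},\\
G_{2,a}(0)&=\gamma,\qquad G_{2,a}(t)=\frac1t\Big(\frac1{t\,w_t\,G_{1,a}'(t)}-1\Big)\quad(t\in\operatorname{supp}\mu\setminus\{0\}),\\
G_{2,s}(t)&=\big(G_{2,a},\,T_s^{-1}\sigma_{s,t}\big)_{L^2(\mu)},\\
\zeta(s)&=\tfrac12G_{1,s}(0)+\tfrac1{2\pi}\|G_{2,s}\|_{L^2(\mu)}^2,\qquad \ell=\zeta(a).
\end{aligned}
$$

**Theorem A** (the main theorem, [BR, Theorem 2]). *Let $\mu$ satisfy (i)–(iii) and let $\gamma\in\mathbb R$. Then $G_{1,s},G_{2,s}$ are well defined elements of $L^2(\mu)$, and $\zeta$ is an increasing bijection of $[0,a]$ onto $[0,\ell]$. With $\tau=\zeta^{-1}$, the functions*
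$$g_1(r)=G_{1,\tau(r)}(0),\qquad g_2(r)=2r-g_1(r),\qquad g(r)=\tfrac1\pi\big(G_{1,\tau(r)},G_{2,\tau(r)}\big)_{L^2(\mu)}$$
*are absolutely continuous, and*
$$H=\begin{pmatrix}g_1'&g'\\ g'&g_2'\end{pmatrix}$$
*is a Hamiltonian on $[0,\ell]$ with principal spectral measure $\mu$. Its constant $c$ in (2) is determined by*
$$\gamma=\frac{\kappa+c}{w_0}-w_0\,G_{1,a}'(0),\qquad \kappa=\frac1\pi\int_{\mathbb R\setminus\{0\}}\frac{d\mu(t)}{t(1+t^2)}. \tag{4}$$

Thus any prescribed $c$ is obtained by choosing $\gamma$ from (4). The arXiv version of [BR] prints (4) with $\mu(\{0\})$ in place of $w_0$. That choice of $\gamma$ is covered too, since $\gamma$ is arbitrary. As in the proof in [BR], $G_{1,a}'$ is the derivative of $G_{1,a}$; the expanded formula printed there omits a factor $a$ before the cosine.

Let $L^2(H)$ be the Hilbert space with inner product $(X,Y)_H=\int_0^\ell Y^*HX\,dr$. Write $\Theta_z=\Theta(\cdot,z)$, and let $C_z(r)=(\cos rz,-\sin rz)^T$ be the corresponding solution for $H=I$.

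**Theorem B** ([BR, Theorem 1]). *A measure satisfies (i)–(iii) if and only if it is the principal spectral measure of a Hamiltonian $H$ for which $C_z\mapsto\Theta_z$ $(z\in\mathbb C)$ extends to a bounded, boundedly invertible operator from $L^2([0,a];\mathbb C^2)$ onto $L^2(H)$.*

## 2. Previous work and what is new

The proof in [BR] first obtains a Hamiltonian from de Branges' axiomatic theorem and inverse theorem [dB]. It identifies the chain of that Hamiltonian with $\{PW_s\}$ by the ordering theorem, and then computes the entries using the unitarity of the Weyl–Titchmarsh transform. Bessonov [Be] and Makarov and Poltoratski [MP] developed the method further; see the 2026 survey [MPZ]. These works also rely on Krein–de Branges theory.

There is also a general operator-theoretic route from a chain of invariant subspaces to a canonical system. It goes through the triangular models of Livšic and Brodskii [Br, GK], or through Sakhnovich's factorization of transfer functions into multiplicative integrals [S].

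**What is new** here is the proof. It replaces these theories by the single expansion formula (9). That formula gives the strict monotonicity of $\zeta$, the differential equation and, for Theorem B, the surjectivity of the Weyl transform. Beyond the definitions above, Theorem A needs only the Paley–Wiener theorem and elementary analysis in Hilbert space. I know of no earlier proof at this level.

The ingredients have precedents.

- The link between $T_s^{-1}$ and reproducing kernels is Makarov's observation, recorded in [BR].
- The Gram matrix form of $\int H$ appears in [BR] and, abstractly, in [S].
- Rank-two identities such as (5) are standard in [dB] and [S].
- The estimate that ends Step 3 is the one behind Brodskii's triangular integral [Br, GK].

All of these are proved below in the form needed. Uniqueness of the Hamiltonian is a separate theorem of de Branges. It is not part of Theorem A or B, and we neither use nor reprove it.

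## 3. Proof of Theorem A

Give $PW_a$ the inner product
$$\langle f,g\rangle=\frac1\pi\int f\bar g\,d\mu .$$
By (ii), this does not change its topology. In this section, norms, adjoints and orthogonality refer to this inner product.

Let $k_z$ be the reproducing kernel, so that $f(z)=\langle f,k_z\rangle$. Let $P_s$ be the orthogonal projection onto $PW_s$. Then $P_0=0$ and $P_a=I$. The map $s\mapsto P_s$ is strongly continuous, because $PW_s$ is both the closure of the union of the smaller Paley–Wiener spaces and the intersection of the larger ones.

### Step 1. Two vectors

Put
$$(Rf)(z)=\frac{f(z)-f(0)}z .$$
Since $(e^{ixz}-1)/z=i\int_0^xe^{iyz}dy$, the operator $R$ replaces the Fourier density $\varphi$ of $f$ by $i\int_y^a\varphi$ for $y>0$ and by $-i\int_{-a}^y\varphi$ for $y<0$. Hence **$R$ is compact and leaves each $PW_s$ invariant.**

Let $A=R-R^*$ and define
$$u=k_0,\qquad v=\frac{Au+\gamma u}{\|u\|^2},\qquad u_s=P_su,\qquad v_s=P_sv .$$
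The conjugation $f\mapsto\overline{f(\bar z)}$ is antiunitary, fixes $u$, and commutes with $R$, $R^*$ and $P_s$. So all these functions are real on $\mathbb R$. In particular $\langle Au,u\rangle$ is real, and since $A^*=-A$ it is zero. Thus $v(0)=\langle v,u\rangle=\gamma$.

We claim that
$$Af=\langle f,u\rangle v-\langle f,v\rangle u\qquad(f\in PW_a). \tag{5}$$
For $f=u$ this is the definition of $v$. If $f,h\perp u$, then $f=zRf$ and $h=zRh$, so
$$\langle Rf,h\rangle=\frac1\pi\int t\,Rf\,\overline{Rh}\,d\mu=\langle f,Rh\rangle .$$
Hence, for $f\perp u$, the vector $Af$ is a multiple of $u$. The coefficient is $\langle Af,u\rangle/\|u\|^2=-\langle f,Au\rangle/\|u\|^2=-\langle f,v\rangle$. This proves (5).

### Step 2. The algorithm computes $u_s$ and $v_s$

By (ii) and (iii), restriction identifies $PW_a$ with $L^2(\mu/\pi)$. For each atom $t$ of $\mu$ we therefore have $k_t=\mathbf 1_{\{t\}}/w_t$ $\mu$-almost everywhere. By (i) this applies to $u=k_0$. So $Z=\operatorname{supp}\mu$ lies in the zero set of the nonzero entire function
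$$B(z)=z\,u(z),$$
and $\mu$ is discrete.

Conversely, let $t\in\mathbb C$ be a zero of $B$. Then $B(z)/(z-t)$ is a nonzero element of $PW_a$ that vanishes on $Z\setminus\{t\}$. Its norm is positive, so $t\in Z$ and $B'(t)\neq0$. Thus **the zeros of $B$ are simple and are exactly the points of $Z$**, and
$$k_t(z)=\frac{z\,u(z)}{w_tB'(t)(z-t)}\qquad(t\in Z).$$
Let $t\in Z\setminus\{0\}$. Since $u(t)=0$ and $\|u\|^2=u(0)$, the definition of $v$ gives
$$u(0)\,v(t)=(Ru)(t)-\langle u,Rk_t\rangle=-\frac{u(0)}t+\frac{u(0)}{t\,w_tB'(t)} .$$
Therefore
$$1+t\,v(t)=\frac1{w_tB'(t)}\qquad(t\in Z). \tag{6}$$
The case $t=0$ holds because $B'(0)=u(0)=1/w_0$.

For $f\in PW_s$ and real $t$ we have $\langle f,\pi T_s^{-1}\sigma_{s,t}\rangle=(f,\sigma_{s,t})_{L^2(\mathbb R)}=f(t)$. Hence $\pi T_s^{-1}\sigma_{s,t}=P_sk_t$, and in particular $G_{1,s}=u_s$. Since $B'(t)=tu'(t)$ on $Z\setminus\{0\}$ and $v(0)=\gamma$, (6) shows that $G_{2,a}=v$ on $Z$. Then $G_{2,s}(t)=\langle v,P_sk_t\rangle=v_s(t)$.

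Introduce the real Gram matrix
$$\Gamma(s)=\begin{pmatrix}\langle u_s,u_s\rangle&\langle u_s,v_s\rangle\\ \langle u_s,v_s\rangle&\langle v_s,v_s\rangle\end{pmatrix}. \tag{7}$$
Since $u_s(0)=\langle u_s,u\rangle=\|u_s\|^2$, we have shown that
$$G_{1,s}=u_s,\qquad G_{2,s}=v_s,\qquad \zeta(s)=\tfrac12\operatorname{tr}\Gamma(s). \tag{8}$$

### Step 3. The expansion formula

**Lemma.** *For every $f\in PW_a$ and $z\in\mathbb C$,*
$$f(z)=\int_0^a\Big[\big(1+zv_s(z)\big)\,d\langle f,u_s\rangle-z\,u_s(z)\,d\langle f,v_s\rangle\Big], \tag{9}$$
*where the integral is the limit of its left-endpoint Riemann–Stieltjes sums.*

*Proof.* Let $s<s'$, $\Delta=P_{s'}-P_s$ and $h=\Delta f$. The invariance of the spaces $PW_s$ gives $Rh\in PW_{s'}$ and $P_sR^*h=0$. So by (5),
$$Rh=P_sAh+\Delta Rh=\langle h,u\rangle v_s-\langle h,v\rangle u_s+\Delta Rh .$$
Insert this into the identity $h(z)=\langle h,u\rangle+z(Rh)(z)$ to get
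$$(\Delta f)(z)=\big(1+zv_s(z)\big)\langle f,u_{s'}-u_s\rangle-z\,u_s(z)\langle f,v_{s'}-v_s\rangle+z\langle\Delta R\Delta f,\Delta k_z\rangle .$$
Sum over the intervals of a partition of $[0,a]$. The left sides add up to $f(z)$, and the first two terms on the right give the Riemann–Stieltjes sum. The projections $\Delta$ are mutually orthogonal, so by Cauchy–Schwarz the last terms contribute at most
$$|z|\,\|f\|\,\|k_z\|\,\max_\Delta\|\Delta R\| .$$
Since $R$ is compact and $P_s$ is strongly continuous, $s\mapsto P_sR$ is uniformly continuous in operator norm. So the maximum tends to zero with the mesh. ∎

### Step 4. The Hamiltonian and its solution

The function $\Gamma$ is continuous and $\Gamma(0)=0$. With $\Delta$ as above, $\Gamma(s')-\Gamma(s)$ is the Gram matrix of $\Delta u,\Delta v$, so it is nonnegative.

Suppose its trace is zero, so that $\Delta u=\Delta v=0$. Since $\Delta$ commutes with all the projections of the chain, both integrators in (9) vanish for every $f$ in the range of $\Delta$. Then (9) gives $\Delta=0$, which is false. Hence $\zeta$ is an increasing homeomorphism of $[0,a]$ onto $[0,\ell]$.

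By (7) and (8),
$$\Gamma(\tau(r))=\begin{pmatrix}g_1(r)&g(r)\\ g(r)&g_2(r)\end{pmatrix}.$$
The increment of this matrix over $[r,r']$ is nonnegative and has trace $2(r'-r)$. So the matrix is Lipschitz, and its derivative $H$ is a Hamiltonian of trace $2$.

Define
$$\theta(r,z)=\begin{pmatrix}1+z\,v_{\tau(r)}(z)\\-z\,u_{\tau(r)}(z)\end{pmatrix}.$$
Apply (9) to $f=u_{\tau(r)}$ and to $f=v_{\tau(r)}$. The integrators are the entries of $\Gamma(\min(s,\tau(r)))$. The substitution $s=\tau(\rho)$ therefore gives
$$\begin{pmatrix}u_{\tau(r)}(z)\\ v_{\tau(r)}(z)\end{pmatrix}=\int_0^rH(\rho)\,\theta(\rho,z)\,d\rho . \tag{10}$$
Multiplied by $z$, the left side becomes $J(\theta(r,z)-e_1)$. So $J\theta'=zH\theta$ and $\theta(0,z)=e_1$. That is, **$\theta=\Theta$.**

### Step 5. The spectral measure

At $r=\ell$ we have $\Theta^+=1+zv$ and $\Theta^-=-B$. By Step 2 and (3), the principal spectral measure of $H$ is
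$$\sum_{t\in Z}\frac{\pi\,\delta_t}{(1+tv(t))B'(t)}\overset{(6)}{=}\sum_{t\in Z}\pi w_t\,\delta_t=\mu .$$

It remains to compute $c$. Both $\Theta^-$ and $\Phi^+$ vanish at $z=0$, so (1) gives $\Theta^+\Phi^-=1+O(z^2)$. Therefore
$$m(z)=-\frac{1+O(z^2)}{z\,u(z)(1+zv(z))}=-\frac{w_0}z+w_0\big(\gamma+w_0u'(0)\big)+O(z).$$
On the other hand, (2) gives $m(z)=-w_0/z+\kappa+c+O(z)$. Comparing constant terms yields (4). Theorem A is proved. ∎

## 4. Proof of Theorem B

For a Hamiltonian $H$, define the Weyl transform $(WX)(z)=(X,\Theta_{\bar z})_H$. The transform $W_0$ for $H=I$ on $[0,a]$ is an isomorphism onto $PW_a$, by Plancherel's theorem. A bounded operator $S$ satisfies $SC_z=\Theta_z$ for all $z$ exactly when $W=W_0S^*$. So the condition on $H$ in Theorem B is equivalent to
$$W\text{ is an isomorphism of }L^2(H)\text{ onto }PW_a. \tag{$*$}$$

### From (i)–(iii) to $(*)$

Take $H$ from Theorem A. By (10),
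$$W(\mathbf 1_{[0,r]}e_1)=u_{\tau(r)},\qquad W(\mathbf 1_{[0,r]}e_2)=v_{\tau(r)} .$$
For parameters $r\le r'$, the inner products of these vectors, both before and after applying $W$, are the entries of $\int_0^rH=\Gamma(\tau(r))$. So $W$ is isometric on step functions.

Step functions are dense, since a vector $X$ orthogonal to them has $\int_0^rHX=0$ for all $r$. Point evaluations are continuous, so the isometric extension agrees with $W$. Finally, a function orthogonal to all $u_s,v_s$ is zero by (9). Thus $W$ is unitary from $L^2(H)$ onto $(PW_a,\langle\cdot,\cdot\rangle)$.

### From $(*)$ to (i)–(iii)

This direction is the usual eigenfunction expansion. Let $H$ satisfy $(*)$ and let $\mu$ be its principal spectral measure. If $JY_j'=HX_j$ for $j=1,2$, then differentiating $Y_2^*JY_1$ gives Green's identity
$$(X_1,Y_2)_H-(Y_1,X_2)_H=\Big[\,Y_1^+\overline{Y_2^-}-Y_1^-\overline{Y_2^+}\,\Big]_0^\ell . \tag{11}$$

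Let $Z$ be the set of real zeros of $\Theta^-(\ell,\cdot)$. It contains $0$. For $t\in Z$, (11) gives
$$(z-t)(\Theta_z,\Theta_t)_H=-\Theta^+(\ell,t)\,\Theta^-(\ell,z).$$
So the vectors $\Theta_t$, $t\in Z$, are orthogonal, and $\|\Theta_t\|_H^2=-\Theta^+(\ell,t)\,\partial_z\Theta^-(\ell,t)$. They are nonzero by $(*)$. Hence these zeros are simple, and (3) reads
$$\mu=\pi\sum_{t\in Z}\|\Theta_t\|_H^{-2}\,\delta_t .$$
Together with (2), this gives (i). If the $\Theta_t$ are complete, Parseval's identity makes $X\mapsto WX|_Z$ unitary onto $L^2(\mu/\pi)$, and then $(*)$ gives (ii) and (iii).

To prove completeness, put $(VX)(r)=J\int_r^\ell HX$. Then
$$J(VX)'=HX,\qquad (VX)(\ell)=0,\qquad (VX)^-(0)=(X,e_1)_H=(WX)(0).$$
By (11), $WX-zWVX=(WX)(0)$. Thus $V=W^{-1}RW$ is compact.

Let $K$ be the compression of $V$ to $N=\{e_1\}^\perp$, where $e_1=\Theta_0$. By (11), $K$ is self-adjoint. Its range is dense in $N$. Indeed, $WN=\{f\in PW_a:f(0)=0\}$. The functions $f$ with $zf\in PW_a$ form a dense subspace of $PW_a$, so those lying in this closed hyperplane are dense in it. Each of them satisfies $f=R(zf)$ with $zf\in WN$.

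So $N$ has an orthogonal basis of eigenvectors of $K$ with nonzero real eigenvalues. Let $X$ be one, with eigenvalue $1/t$. Then $X=tVX+\beta e_1$ in $L^2(H)$ for some constant $\beta$. The function $Y=tVX+\beta e_1$ solves $JY'=tHY$ with $Y^-(0)=Y^-(\ell)=0$. Hence $X$ is a multiple of $\Theta_t$ and $t\in Z$. This proves completeness. ∎

## 5. Two remarks

**The whole Weyl function is recovered.** In Theorem A we have $b=0$. Indeed, take $\operatorname{Im}z>0$ and $Y=\Phi(\cdot,z)-m(z)\Theta_z$. By (11), $\|Y\|_H^2=\operatorname{Im}m(z)/\operatorname{Im}z$ and $(WY)(t)=1/(z-t)$ for $t\in Z$. Since $W$ is unitary,
$$\frac{\operatorname{Im}m(z)}{\operatorname{Im}z}=\frac1\pi\int\frac{d\mu(t)}{|t-z|^2}.$$
Comparison with (2) gives $b=0$.

**General sampling measures.** Suppose we define $\zeta$ and $H$ directly from $\Gamma$. Then Steps 1, 3 and 4, and the proof that $W$ is unitary, use only (ii). So every measure satisfying (ii), discrete or not, is a spectral measure of $H=\frac d{dr}\Gamma(\tau(r))$, in the sense that $W$ maps $L^2(H)$ isometrically into $L^2(\mu/\pi)$, with range $PW_a$.

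## References

[Be] R. V. Bessonov, *Sampling measures, Muckenhoupt Hamiltonians, and triangular factorization*, Int. Math. Res. Not. (2018); arXiv:1603.07533.

[BR] R. V. Bessonov and R. V. Romanov, *An inverse problem for weighted Paley–Wiener spaces*, Inverse Problems 32 (2016); arXiv:1509.08117.

[dB] L. de Branges, *Hilbert Spaces of Entire Functions*, Prentice-Hall, 1968.

[Br] M. S. Brodskii, *Triangular and Jordan Representations of Linear Operators*, Transl. Math. Monographs 32, Amer. Math. Soc., 1971.

[GK] I. C. Gohberg and M. G. Krein, *Theory and Applications of Volterra Operators in Hilbert Space*, Transl. Math. Monographs 24, Amer. Math. Soc., 1970.

[MP] N. Makarov and A. Poltoratski, *Etudes for the inverse spectral problem*, J. London Math. Soc. (2023); arXiv:2204.08395.

[MPZ] N. Makarov, A. Poltoratski and A. R. Zhang, *Problems in spectral analysis of canonical Hamiltonian systems*, arXiv:2603.13586 (2026).

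[S] L. A. Sakhnovich, *Spectral Theory of Canonical Differential Systems. Method of Operator Identities*, Oper. Theory Adv. Appl. 107, Birkhäuser, 1999.
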